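# The Sharp Inflation Threshold for the Conservative Bootstrap for Maxima of Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng (2020) proposed to inflate the bootstrap quantile $t^*_\alpha$ of the maximum of $p$ normalized sums by a small fraction $\epsilon$, and bounded the remaining shortfall in coverage by $\sqrt{(\log p)/n}$ in the most favorable case. We prove that the shortfall is exactly zero once $\epsilon t_\alpha\ge CB\log(np)/\sqrt n$, where $t_\alpha$ is the true quantile and $B$ bounds the data. Nothing is assumed about the covariance matrix, not even a lower bound on the variances. The result covers the empirical bootstrap and all sub-exponential multipliers, with or without third moment match, and it extends to unbounded data. The threshold is optimal up to a constant for each of these schemes when $\log p\ge C\log n$. We also obtain the optimal worst-case coverage error of the uninflated bootstrap. The proofs rest on two comparison theorems for quantiles of maxima.

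## 1. Introduction

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^p$ with common mean $\mu$, where $n,p\ge2$. Simultaneous inference on $\mu$ requires the $(1-\alpha)$-quantile $t_\alpha$ of
$$T_n=\max_{j\le p}\frac1{\sqrt n}\sum_{i=1}^n(X_{ij}-\mu_j).$$
Two-sided problems are included by appending $-X_i$ to $X_i$. Let $t^*_\alpha$ be the bootstrap estimate of $t_\alpha$. The *conservative bootstrap* of Deng [7] uses $(1+\epsilon)t^*_\alpha$, with $\epsilon=0.01$ recommended. Its coverage error is
$$\eta^*_{n,\alpha}(\epsilon)=\big[1-\alpha-\mathbb P\{T_n\le(1+\epsilon)t^*_\alpha\}\big]_+ .$$
The case $\epsilon=0$ is the *exact bootstrap*. For data bounded by $B$ with fourth moments at most $M_4^4$, the main theorem of [7] gives
$$\eta^*_{n,\alpha}(0.01)\lesssim\Big(\frac{\log^3(np)}n\Big)^{1/2}\frac{M_4^2}{t_{\alpha+\eta_0}^2}+\frac{\log^2(np)}{n}\,\frac{B^2}{t_{\alpha+\eta_0}^2}\tag{1}$$
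for fixed $\eta_0>0$. This holds for the empirical bootstrap and for multipliers with third moment match.

Most work on this problem uses the Kolmogorov distance. After [2, 3, 8], the rate $(\log^5(np)/n)^{1/4}$ was obtained in [4]. Rates near $n^{-1/2}$ for arbitrary correlations were proved by Lopes and Masini [10] and by Chernozhukov, Chetverikov, Kato and Koike [5]. For unit variances, He and Cheng [9] then proved the optimal Gaussian approximation bound $CBg\log(ep)/\sqrt n$, where $g$ is the Gaussian width. For the Gaussian multiplier bootstrap with bounded data and arbitrary correlations, Chernozhukov and Chetverikov [1] prove validity when $\log^5(np)=o(n)$; see [12] for further Gaussian comparison bounds. The closest result on quantiles that we know is [13, Lemma 3.1]. There the Gaussian critical value of simultaneous intervals is raised by order $(\log p)/\sqrt n$ standard errors to preserve coverage.

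We determine how much inflation the bootstrap needs. In Section 2.1 we prove that, for all $\epsilon\in[0,1]$,
$$\eta^*_{n,\alpha}(\epsilon)=0\qquad\text{whenever}\qquad \epsilon\,t_\alpha\ge C\,\frac{B\log(np)}{\sqrt n}.\tag{2}$$
Thus the first term of (1) can be deleted, and the second can be replaced by zero once it is below a constant. For fixed $B$ and $\epsilon$, the sample size requirement is $n\gtrsim\log^2(np)/t_\alpha^2$. With unit variances $t_\alpha\asymp g$, and Gaussian approximation in Kolmogorov distance needs $n\gg t_\alpha^2\log^2p$ in the worst case [5]. So (2) applies far beyond the range of that approximation.

In Section 2.2 we bound the two-sided error of the exact bootstrap by $CB\log(np)\sqrt{(\log p)/n}$ when the variances are at least one. Section 4 shows that this bound and (2) are optimal when $\log p\ge C\log n$.

Section 3 contains the two comparison theorems behind these results. The first bounds a quantile of a maximum of sums from both sides by its Gaussian analogue, without standardizing the coordinates. Both sides are needed, because $t_\alpha$ must be bounded above and $t^*_\alpha$ below. The second controls the effect of estimating the covariance matrix. We use the logistic smoothing of [5] and the implicit entropy correction of [9]. Moving the threshold along an interpolation also appears in [13]. The additional ingredient is a convexity property of dilated polyhedra, which lets us measure every error against the local density of the Gaussian maximum. All proofs are in the Appendix.

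*Notation.* We write $\|\cdot\|$ for the maximum norm, $|\cdot|$ for the Euclidean norm, and $\partial_{\mathbf 1}$ for the derivative along $\mathbf 1=(1,\dots,1)^\top$. Quadratic forms are identified with symmetric matrices. The $(1-\alpha)$-quantile of $Y$ is $\inf\{t:\mathbb P(Y>t)\le\alpha\}$. Throughout, $0<\alpha<1/2$. The constants $c,C$ depend only on $\alpha$ and on the multiplier constant $\tau_0$ below, and are uniform for $\alpha$ in compact subsets of $(0,1/2)$.

For $G\sim N(0,\Sigma)$, let $z_\alpha=z_\alpha(\Sigma)$ be the $(1-\alpha)$-quantile of $Z=\max_jG_j$, and let $\sigma^2=\max_j\Sigma_{jj}$. Comparison with one coordinate, the union bound and the Gaussian isoperimetric inequality give
$$c\sigma\le z_\alpha\le C\sigma\sqrt{\log p},\qquad |z_\alpha-z_{\alpha'}|\le C\sigma|\alpha-\alpha'|\tag{3}$$
for $\alpha,\alpha'$ in such a compact set.

## 2. Validity of conservative and exact bootstrap

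The bootstrap statistic is $T_n^*=\max_jn^{-1/2}\sum_i\omega_iX_{ij}$, and $t^*_\alpha$ is its $(1-\alpha)$-quantile under the conditional probability $\mathbb P^*$ given the data. The weights are independent of the data and are of one of two types.

(i) *Empirical bootstrap.* Here $\omega_i+1$ counts the occurrences of $i$ in $n$ uniform draws from $\{1,\dots,n\}$.

(ii) *Multiplier bootstrap.* Here $\omega_i=W_i-\overline W$, where the $W_i$ are i.i.d. with mean zero, variance one and $\mathbb Ee^{|W_i|/\tau_0}\le2$. This includes the Gaussian, Rademacher and Mammen multipliers.

Every result below holds for both types.

### 2.1. Conservative bootstrap

**Theorem 1.** *Suppose $\|X_i-\mu\|\le B$ almost surely for all $i$. There is a constant $C_0$ such that*
$$\mathbb P\big\{T_n\le t^*_\alpha+C_0B\log(np)/\sqrt n\big\}\ge1-\alpha,$$
*and such that $\eta^*_{n,\alpha}(\epsilon)=0$ for every $\epsilon\in[0,1]$ satisfying*
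$$\epsilon\,t_\alpha\ge C_0B\log(np)/\sqrt n.\tag{4}$$

For unbounded data, $B$ becomes a truncation level. Put $Y_{ij}=|X_{ij}-\mu_j|\,1\{|X_{ij}-\mu_j|>B\}$ and
$$r_n(B)=\mathbb P\Big\{\max_j\sum_i(Y_{ij}+\mathbb EY_{ij})>B\,\frac{\log(np)}{\log n}\Big\}.$$

**Theorem 2.** *If $\epsilon\in[0,1]$ and $B>0$ satisfy (4) and $r_n(B)\le\alpha/2$, then $\eta^*_{n,\alpha}(\epsilon)\le[r_n(B)-1/n]_+$.*

### 2.2. Exact bootstrap

**Theorem 3.** *Suppose $\|X_i-\mu\|\le B$ almost surely and $n^{-1}\sum_i\operatorname{Var}(X_{ij})\ge\underline\sigma^2>0$ for all $j$. Then*
$$\big|\mathbb P\{T_n\le t^*_\alpha\}-(1-\alpha)\big|\le C\,\frac{B\log(np)\sqrt{\log p}}{\underline\sigma\sqrt n}.$$

For fixed $B/\underline\sigma$, every scheme is therefore consistent when $\log^3p=o(n)$, whatever the correlations.

### 2.3. Examples

Theorem 1 covers the bounded example (E.1) of [7]. The other three examples there are:

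- (E.2) $\mathbb E\exp(|X_{ij}-\mu_j|^2/B_n^2)\le2$ for all $i,j$;
- (E.3) $\mathbb E\exp(|X_{ij}-\mu_j|/B_n)\le2$ for all $i,j$;
- (E.4) $n^{-1}\sum_i\mathbb E\|X_i-\mu\|^\nu\le B_n^\nu$ for some $\nu>2$.

**Corollary 1.** *Let $0<\epsilon\le1$ and $t_\alpha>0$. Under (E.3), $\eta^*_{n,\alpha}(\epsilon)=0$ if (4) holds with $B=CB_n\log n$. Under (E.2), the same is true with $B=CB_n\min\{\log n,\sqrt{\log(np)}\}$. Under (E.4),*
$$\eta^*_{n,\alpha}(\epsilon)\le C^\nu\,\frac{\log^{\nu-1}(np)\,\log n}{n^{\nu/2-1}}\Big(\frac{B_n}{\epsilon t_\alpha}\Big)^\nu.$$

For example, under (E.3) with $B_n$, $\epsilon$ and $t_\alpha$ of constant order, the bound in [7] tends to zero when $\log^4p=o(n)$. Corollary 1 gives zero error when $\log(np)\le c\sqrt n/\log n$.

### 2.4. Connection between coverage and quantile approximation

Theorems 1–3 follow from one statement about quantiles.

**Theorem 4.** *Suppose $\|X_i-\mu\|\le B$ almost surely. Let $\Sigma=n^{-1}\sum_i\operatorname{Cov}(X_i)$ and $\Delta=B\log(np)/\sqrt n$. Then*
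$$|t_\alpha-z_\alpha(\Sigma)|\le C\Delta,\qquad\mathbb P\{|t^*_\alpha-z_\alpha(\Sigma)|>C\Delta\}\le1/n.$$

## 3. Comparison theory

### 3.1. A corrected smooth indicator

Fix $h>0$ and $0<\delta<1/e$. For $y\in\mathbb R^p$, $v\ge0$ and $G\sim N(0,\Sigma)$, define
$$\pi_0(y)=\Big(1+\sum_je^{-y_j/h}\Big)^{-1},\qquad\pi_j(y)=e^{-y_j/h}\pi_0(y),\qquad u(v,y)=\mathbb E\pi_0(y-\sqrt vG).$$
Then $2\partial_vu=\operatorname{tr}(\Sigma D^2u)$, and
$$1\{\min_jy_j\ge h\log(1/\delta)\}-p\delta\le\pi_0(y)\le1\{\min_jy_j\ge-h\log(1/\delta)\}+\delta.\tag{5}$$
Write $f_j,u_{jk},u_{jkl}$ for the partial derivatives of $u$ in $y$, and put $f=\sum_jf_j$. For $x\in\mathbb R^p$, let
$$\ell_j(x)=D\log f_j[x],\qquad K_j(x)=-D^2\log f_j[x,x],$$
$$I(x)=\sum_jf_j\ell_j(x)^2,\qquad J(x)=I(x)+\sum_jf_jK_j(x)=2I(x)-D^2f[x,x].$$

Parts (i) and (ii) of Lemma 1, and Lemma 2, are essentially Lemmas 4.1–4.3 of He and Cheng [9]. We include proofs because we allow arbitrary variances. The constants in both lemmas are numerical.

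**Lemma 1.** *(i) We have $f_j>0$, $f\le1/h$, $\sum_k|u_{jk}|\le3f_j/h$, $\sum_{k,l}|u_{jkl}|\le Cf_j/h^2$ and $J(x)\le Ch^{-2}\sum_jf_jx_j^2$.*

*(ii) We have $K_j\ge0$, and hence $|D^3u[w,x,x]|\le\|w\|J(x)$. Suppose $y$ moves by a vector of maximum norm $sh$. Then $f_j$ and $K_j(x)$ change by factors of at most $e^{Cs}$, $\ell_j(x)$ changes by at most $Cse^{Cs}K_j(x)^{1/2}$, and $J(x)$ changes by a factor of at most $Ce^{Cs}$.*

*(iii) With $\mathcal E=2v\partial_vu+y\cdot\nabla u$,*
$$hv\operatorname{tr}(\Sigma I)+|\mathcal E|+h|\partial_{\mathbf 1}\mathcal E|\le C\{hf\log(1/\delta)+p\delta\}.$$

For $0<|a|\le h/12$, define $y^*=y^*(v,y)$ and $U$ by
$$y^*_j=y_j+a\log\{1+f_j(v,y^*)/\delta\},\qquad U(v,y)=u(v,y^*)-\sum_j\psi(y_j^*-y_j),$$
where $\psi(z)=\delta\{a(e^{z/a}-1)-z\}$.

**Lemma 2.** *The point $y^*$ exists, is unique and is smooth in $(v,y)$. Evaluate $U$ at $y$, and evaluate the derivatives of $u$ and the forms $\ell_j,I,J$ at $y^*$.*

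*(i) We have $\nabla U=\nabla u$ and $\partial_vU=\partial_vu$. The map $y\mapsto y^*$ is $4/3$-Lipschitz in $\|\cdot\|$, and $\theta=\partial_{\mathbf 1}y^*\in[2/3,4/3]^p$.*

*(ii) With $r=|a|\{2+\log(1+1/(h\delta))\}$, we have $\|y^*-y\|\le r$ and $u(v,y-r\mathbf 1)\le U(v,y)\le u(v,y+r\mathbf 1)$.*

*(iii) With $I_\delta(x)=\sum_jf_j^2\ell_j(x)^2/(f_j+\delta)$,*
$$\tfrac45I_\delta(x)\le a^{-1}(D^2U-D^2u)[x,x]\le\tfrac43I_\delta(x),\qquad|D^3U[w,x,x]|\le C\|w\|J(x).$$

### 3.2. Dilations of polyhedra

The next lemma replaces the usual lower bound on the variances. Like Nazarov's inequality [11], it comes from a decomposition over faces. Let $\gamma$ be a standard Gaussian measure.

**Lemma 3.** *Let $\varphi(s)$ be a probability mixture of functions $\gamma(sP)$, where each $P$ is an intersection of at most $N$ closed half-spaces. Let $\ell\ge\log(2N)$ and $\Lambda=C_*\ell$, with $C_*$ a large numerical constant. Then $e^{\Lambda s}(\varphi(s)+e^{-\ell})$ has nonnegative derivatives of orders $1,2,3$ on $[1/4,4]$, and*
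$$\Lambda^2\varphi(1)+\Lambda|\varphi'(1)|+|\varphi''(1)|+\frac{\varphi'(1)^2}{\varphi(1)+e^{-\ell}}\le C\Lambda^2\{\varphi(1+1/\Lambda)+e^{-\ell}\}.\tag{6}$$
*If every $P$ contains the origin, then $e^{\Lambda s}(\varphi'(s)+e^{-\ell})$ is nondecreasing and convex on $[1/4,4]$.*

The lemma applies to the smooth indicator. Define $m_j=\mathbb E\pi_0\pi_j$ and $m_{jk}=\mathbb E\pi_0\pi_j\pi_k$, with the $\pi$'s evaluated at $y-\sqrt vG$. Set $y_0=0$. Then $\pi_j(y)$ is the probability that $j$ maximizes $\eta_k-y_k/h$ over $0\le k\le p$, where the $\eta_k$ are independent standard Gumbel variables. Condition on up to three independent Gumbel vectors. This shows that $u$, $m_j$ and $m_{jk}$ at $(v/s^2,y)$ are, as functions of $s$, mixtures of the required form with $N=3p$.

### 3.3. Comparison theorems for quantiles of maxima

**Theorem 5.** *Let $\xi_1,\dots,\xi_n$ be independent centered vectors in $\mathbb R^p$ with covariance matrices $\Sigma_i$. Suppose that for some $b>0$ and all $i$,*
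$$\mathbb Ee^{\|\xi_i\|/b}\le3,\qquad\mathbb E\big[e^{\|\xi_i\|/b}\xi_i\xi_i^\top\big]\preceq3\Sigma_i.\tag{7}$$
*Put $S=\sum_i\xi_i$ and $\Sigma=\sum_i\Sigma_i$. Then the $(1-\alpha)$-quantile $t_\alpha$ of $\max_jS_j$ satisfies*
$$|t_\alpha-z_\alpha(\Sigma)|\le Cb\log\{2p+z_\alpha(\Sigma)/b\}.$$

Condition (7) holds if $\|\xi_i\|\le b$. It also holds if $\xi_i=W_ix_i$ for a fixed vector with $\|x_i\|\le cb$.

**Theorem 6.** *Let $\xi_1,\dots,\xi_n$ be independent with $\|\xi_i\|\le b$. Put $\widehat\Sigma=\sum_i\xi_i\xi_i^\top$ and $\Sigma=\mathbb E\widehat\Sigma$. Then*
$$\mathbb E\exp\{|z_\alpha(\widehat\Sigma)-z_\alpha(\Sigma)|/b\}\le(np)^C.$$

## 4. Lower bounds

Lower bounds for Gaussian approximation, such as those in [5], leave open whether a bootstrap that matches third moments can do better. In the worst case it cannot.

**Theorem 7.** *Fix any scheme of Section 2. Let $B\ge1$ and an integer $m\ge1$ satisfy $C\log(nm)\le\log p\le n/B^2$. There are i.i.d. centered $X_i$ with $\|X_i\|\le3B$, all coordinate variances in $[1,2]$, and $t_\alpha\asymp\sqrt{\log(2m)}+B(\log p)/\sqrt n$, such that*
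$$\eta^*_{n,\alpha}(\epsilon)\ge c\min\Big\{1,\frac{B\log p\,\sqrt{\log(2m)}}{\sqrt n}\Big\}\qquad\text{whenever}\quad0\le\epsilon\,t_\alpha\le c\,\frac{B\log p}{\sqrt n}.$$
*If $B(\log p)/\sqrt{n\log(2m)}\to\infty$, then $\mathbb P\{T_n\le1.01\,t^*_\alpha\}\to0$.*

Varying $m$ shows that (4) is sharp for quantiles of every order between $1$ and $\sqrt{\log p}$. Taking $\epsilon=0$ and $\log m\asymp\log p$ shows that Theorem 3 is sharp. We do not claim that the factor $\log(np)$ is optimal when $\log p=o(\log n)$.

## Appendix A. Proofs in Section 2

Take $\mu=0$, and write $L=\log(np)$, $b=B/\sqrt n$ and $\Delta=bL$. For data bounded by $2B$, (3) shows that changing $\alpha$ by $O(1/n)$ changes a Gaussian quantile by $O(\Delta)$. We use this without comment.

### A.1. Proof of Theorem 4

Put $\xi_i=X_i/\sqrt n$. By (3), the logarithm in Theorem 5 is at most $CL$, which gives the first claim.

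Given the data, either bootstrap sum is a sum of independent centered vectors satisfying (7) with $Cb$ in place of $b$. Its covariance is $\Sigma^*=\sum_i(\xi_i-\bar\xi)(\xi_i-\bar\xi)^\top$. Hence $|t^*_\alpha-z_\alpha(\Sigma^*)|\le C\Delta$.

By Theorem 6 and Hoeffding's inequality, with probability at least $1-1/n$,
$$|z_\alpha(\widehat\Sigma)-z_\alpha(\Sigma)|\le C\Delta,\qquad\sqrt n\|\bar\xi\|\le Cb\sqrt L.$$
Now $\widehat\Sigma=\Sigma^*+n\bar\xi\bar\xi^\top$. On the above event, $N(0,\widehat\Sigma)$ and $N(0,\Sigma^*)$ can therefore be coupled within $C\Delta$ in maximum norm, except with probability $c/n$. So $|z_\alpha(\Sigma^*)-z_\alpha(\widehat\Sigma)|\le C\Delta$. ∎

### A.2. Proofs of Theorems 1 and 2

Suppose first that $n$ is bounded by a constant. The first claim of Theorem 1 then follows from $T_n\le B\sqrt n$ and $t^*_\alpha\ge-CB$. In Theorem 2, $r_n(B)\le\alpha/2$ forces $t_\alpha\le C\Delta$, so (4) cannot hold when $C_0$ is large. We may thus take $n$ large.

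By Theorem 4, $t^*_\alpha+C_0\Delta\ge t_{\alpha-1/n}$ with probability at least $1-1/n$. This proves the first claim of Theorem 1. The second claim is the case $r_n(B)=0$ of Theorem 2.

For Theorem 2, let $\tilde X_{ij}$ be $X_{ij}1\{|X_{ij}|\le B\}$ minus its mean. A tilde marks quantities computed from these data with the same weights. Let $\mathcal A$ be the complement of the event defining $r_n(B)$. We have $|X_{ij}-\tilde X_{ij}|\le Y_{ij}+\mathbb EY_{ij}$ and $\mathbb P\{\max_i|\omega_i|>C\log n\}\le1/n$. Hence, on $\mathcal A$,
$$|T_n-\tilde T_n|\le2\Delta,\qquad t^*_\alpha\ge\tilde t^*_{\alpha+1/n}-C\Delta.$$
By Theorem 4 and (3), $t_\alpha\le\tilde t_{\alpha/2}+2\Delta\le C(\tilde z_\alpha+\Delta)$. Thus (4) gives $\epsilon\tilde z_\alpha\ge(C_0/C-1)\Delta$. For large $C_0$, Theorem 4 shows that on $\mathcal A$, outside an event of probability $1/n$,
$$(1+\epsilon)t^*_\alpha\ge(1+\epsilon)(\tilde z_\alpha-C\Delta)\ge\tilde t_{\alpha-2/n}+2\Delta.$$
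The coverage probability is therefore at least $1-\alpha+2/n-1/n-r_n(B)$. ∎

### A.3. Proof of Theorem 3

Nazarov's inequality [11], in the form of [3, Lemma A.1], bounds the density of $Z$ by $C\sqrt{\log p}/\underline\sigma$. Let $\eta=C'\Delta\sqrt{\log p}/\underline\sigma$ with $C'$ large. We may assume that $\eta$ is small, since otherwise there is nothing to prove. By Theorem 4, $t_{\alpha+\eta}\le t^*_\alpha<t_{\alpha-\eta}$ with probability at least $1-1/n$. The coverage error is at most $\eta+1/n\le2\eta$. ∎

### A.4. Proof of Corollary 1

Under (E.3), take $B=KB_n\log n$ with $K\ge2$. Then $\mathbb Ee^{Y_{ij}/(2B_n)}\le1+2/n$, so $\sum_i\mathbb EY_{ij}\le4B_n$. Markov's inequality gives $r_n(B)\le pe^{4-KL/2}\le\alpha/(2n)$ for large $K$.

Condition (E.2) implies (E.3) with $CB_n$ in place of $B_n$. Alternatively, take $B=KB_n\sqrt L$ with $K$ large. Then $\sum_i\mathbb EY_{ij}\le B$, and all $Y_{ij}$ vanish with probability at least $1-\alpha/(2n)$.

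Under (E.4), Markov's inequality gives $r_n(B)\le2n(B_n/B)^\nu(\log n)/L$. Choose $B$ to give equality in (4). If $r_n(B)\le\alpha/2$, apply Theorem 2. Otherwise the claimed bound exceeds one. ∎

## Appendix B. Proofs in Section 3

### B.1. Proof of Lemma 1

(i) From $h\partial_k\pi_j=\pi_j(\pi_k-1\{j=k\})$ we get
$$hf_j=m_j,\qquad h^2u_{jk}=2m_{jk}-1\{j=k\}m_j,\qquad\sum_km_{jk}\le m_j.\tag{8}$$
One more differentiation gives the bound on $u_{jkl}$. The bound on $J=2I-D^2f$ follows from the Cauchy–Schwarz inequality and the symmetry of derivatives.

(ii) We use the Helffer–Sjöstrand formula [6]. If a probability measure has density proportional to $e^{-V}$, where $D^2V$ is bounded and uniformly positive definite, then every smooth Lipschitz $\chi$ satisfies
$$\operatorname{Var}\chi=\sup_\phi\mathbb E\{2\nabla\chi\cdot\phi-|\nabla\phi|^2-D^2V[\phi,\phi]\},$$
the supremum being over smooth compactly supported vector fields.

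Write $G=\Sigma^{1/2}g$ with $g\sim\gamma$, and let $\mu_j$ be the law of $g$ tilted by $\pi_0\pi_j$. The Hessian of $-\log(\pi_0\pi_j)$ is
$$Q(x)=2h^{-2}\min_{r\in\mathbb R}\sum_{k=0}^p\pi_k(x_k-r)^2,\qquad x_0=0.$$
Since $K_j(x)=\mathbb E_{\mu_j}Q(x)-\operatorname{Var}_{\mu_j}(D\log(\pi_0\pi_j)[x])$, the formula gives
$$K_j(x)=\inf_\phi\mathbb E_{\mu_j}\{|\nabla\phi|^2+|\phi|^2+Q(x+\sqrt v\,\Sigma^{1/2}\phi)\}.$$
In particular $0\le K_j(x)\le2\|x\|^2/h^2$.

Moving $y$ by $w$, with $\|w\|=sh$, changes each $\pi_k$ by a factor of at most $e^{2s}$. So $f_j$, $Q$, the density of $\mu_j$, and hence $K_j(x)$, change by factors of at most $e^{Cs}$. The derivative of $\ell_j(x)$ along $w$ is at most $\{K_j(x)K_j(w)\}^{1/2}$ in absolute value. This gives the claims about $\ell_j$ and $J$.

(iii) Gaussian integration by parts gives $\sqrt v\,\Sigma^{1/2}\nabla\log f_j=-\mathbb E_{\mu_j}g$. Since $d\mu_j/d\gamma\le1/m_j$, Jensen's inequality gives $|\mathbb E_{\mu_j}g|^2\le2\log(1/m_j)$. Hence $hv\operatorname{tr}(\Sigma I)\le2\sum_jm_j\log(1/m_j)$.

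Next, $\mathcal E=\mathbb E\sum_j\pi_0\pi_j\log(\pi_0/\pi_j)$. Therefore
$$|\mathcal E|+h|\partial_{\mathbf 1}\mathcal E|\le C\,\mathbb E\sum_j\pi_0\pi_j\{1-\log(\pi_0\pi_j)\}.$$
To finish, use $x\log(1/x)\le x\log(1/\delta)+\delta$. ∎

### B.2. Proof of Lemma 2

Let $H=D^2u$ and $R=\operatorname{diag}\{1/(f_j+\delta)\}$. The map defining $y^*$ has Jacobian $aRH$, whose $\ell_\infty$ operator norm is at most $1/4$. It is a contraction, so $y^*$ exists, is unique and is smooth. Moreover,
$$M:=D_yy^*=(\mathrm{Id}-aRH)^{-1}$$
is within $1/3$ of $\mathrm{Id}$ in that norm. The point $z=y^*-y$ is stationary for $\Psi(v,y,z)=u(v,y+z)-\sum_j\psi(z_j)$. This proves (i).

For (ii), note that $|U(v,y)-u(v,y^*)|\le|a|f$. Also, $f$ changes by a factor of less than $2$ between $y^*$ and $y^*\pm2|a|\mathbf 1$. Now use $f_j\le1/h$ and the monotonicity of $u$.

For (iii), the matrix $R^{-1/2}MR^{1/2}=(\mathrm{Id}-aR^{1/2}HR^{1/2})^{-1}$ is symmetric with eigenvalues in $[4/5,4/3]$. Since $D^2U-H=aHMRH$ and $I_\delta=HRH$, the first claim follows. For any vector $r$, the same eigenvalue bound shows that
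$$\zeta=aMRr\quad\text{satisfies}\quad\sum_j(f_j+\delta)\zeta_j^2\le2a^2\sum_j\frac{r_j^2}{f_j+\delta}.\tag{9}$$

For a direction $e$ in $(v,y)$, let $\hat e=(e,Dz[e])$. Stationarity gives $D^2\Psi[\hat e,(0,\zeta)]=0$ for all $\zeta$. Consequently
$$D^3U[e_1,e_2,e_3]=D^3\Psi[\hat e_1,\hat e_2,\hat e_3],\qquad\psi'''(z_j)=(f_j+\delta)/a^2.\tag{10}$$
With $\zeta=Mx-x=aMRHx$, this yields
$$|D^3U[w,x,x]|\le C\|w\|\Big\{J(x+\zeta)+a^{-2}\sum_j(f_j+\delta)\zeta_j^2\Big\}.$$
By (9) and Lemma 1(i), both the last term and $J(\zeta)$ are at most $CI(x)$. ∎

### B.3. Proof of Lemma 3

The claims about signs of derivatives are preserved by mixing, so consider one $P$ with nonempty interior. For a face $E$ of dimension $d$ and a polynomial $w$, put
$$\langle E,w\rangle(s)=(2\pi)^{-d/2}\int_{sE}w(g)e^{-|g|^2/2}\,d\mathcal H^d(g).$$
Completing the square shows that the measure in this integral gives mass at most $e^{-r^2/2}$ to $\{g\cdot e\ge r\}$, for every unit vector $e$ and $r\ge0$.

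Let $o_E$ be the point of $E$ nearest the origin. Differentiating $sE=so_E+s(E-o_E)$ gives
$$(\partial_s+\Lambda)\langle E,w\rangle=\big\langle E,(\Lambda-o_E\cdot g)w+o_E\cdot\nabla w\big\rangle+(2\pi)^{-1/2}\sum_{E'}d_{E'}\langle E',w\rangle.$$
Here $E'$ runs over the facets of $E$, and $d_{E'}\ge0$ is the distance from $o_E$ to the affine hull of $E'$.

For $k\le3$, it follows that $(\partial_s+\Lambda)^k\varphi$ is a sum of at most $(N+1)^3\le e^{3\ell}$ terms $\beta\langle E,w\rangle$. Fix one and put $r=|o_E|$. Then $0\le\beta\le(1+2r)^3$, and $w$ is one of
$$1,\quad x_1,\quad x_1x_2-o_1\cdot o_2,\quad x_1x_2x_3-x_1\,o_2\cdot o_3-x_2\,o_1\cdot o_3-x_3\,o_1\cdot o_2,$$
where $x_i=\Lambda-o_i\cdot g$ and $|o_i|\le r$. Its $L^2$ norm is at most $C(\Lambda+r)^3$.

- If $r^2\le\Lambda$, then $w\ge0$ wherever all $x_i\ge\Lambda/2$. The complement has mass at most $3e^{-\Lambda/8}$.
- If $r^2>\Lambda$, then $sE\subset\{g\cdot o_E\ge sr^2\}$ has mass at most $e^{-r^2/32}$.

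In both cases the Cauchy–Schwarz inequality bounds the term below by $-e^{-4\ell}$ when $C_*$ is large. Hence $(\partial_s+\Lambda)^k(\varphi+e^{-\ell})\ge0$. If $0\in P$, then $o_P=0$ and $\varphi'$ consists of facet terms only. The same argument then applies to $(\partial_s+\Lambda)^k\varphi'$ for $k\le2$.

For (6), let $\chi(s)=e^{\Lambda(s-1)}(\varphi(s)+e^{-\ell})$, and write $\chi,\chi',\chi''$ for its values at $1$. Since $\chi'''\ge0$, for $0<d\le1/\Lambda$,
$$\chi+d\chi'+\tfrac12d^2\chi''\le\chi(1+d),\qquad0\le\chi(1-d)\le\chi-d\chi'+\tfrac12d^2\chi''.$$
Take $d=1/\Lambda$ in the first inequality. Take $d=(\Lambda^2+\chi''/\chi)^{-1/2}$ in the second, which gives $\chi'^2/\chi\le3(\Lambda^2\chi+\chi'')$. Together these imply (6). ∎

### B.4. Proof of Theorem 5

Put $L=\log(2p+z_\alpha/b)$ and $\Delta=bL$.

**Step 0: Reduction.** It suffices to treat $\Delta\le c_0z_\alpha$ for a small constant $c_0$. Otherwise $\sigma\le C\Delta$ by (3), and Chebyshev's inequality gives $t_\alpha\ge-C\Delta$. For the upper bound, append a coordinate $p+1$ and $\lceil K^2L^2\rceil$ new independent summands $\pm be_{p+1}$ with fair signs. This can only increase the maximum. For a large constant $K$, the new Gaussian quantile is of order $K\Delta$, and the new $L$ is at most $CL+\log K$. The reduced case then gives $t_\alpha\le C\Delta$.

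Rescale so that $z_\alpha=1$. Then $\sigma\le C$, $\Delta\le c_0$, $\max(p,1/b)\le e^L$, and $L$ is large.

Let $\delta=e^{-\kappa L}$. We write $O_*(\delta)$ for a term bounded by $Ce^{kL}\delta$, where $k$ is a numerical constant not depending on $\kappa$. Fix $\kappa$ so large that all such terms are $O(b^3)$. Lemma 3 is always applied with $\ell=(\kappa+2)L$, so $\Lambda\asymp L$.

**Step 1: The Gaussian distribution function.** Let $F_Z$ be the distribution function of $Z$, and let $f_Z$ be its derivative on $(0,\infty)$. By (3), $f_0:=f_Z(1)\ge c$. Define
$$w(t)=f_0e^{\Lambda|t-1|},\qquad\|\chi\|_w=\sup_t|\chi(t)|/w(t).$$
Outside $[1/2,3/2]$ we have $w\ge1/b$, so the weighted bounds below are trivial there.

For $t>0$, $F_Z(t)=\gamma(tP)$ for a polyhedron containing the origin. By Lemma 3, $e^{\Lambda t}(f_Z(t)+e^{-\ell})$ is nondecreasing and convex on $[1/4,4]$. By Prékopa's theorem, $f_Z/F_Z$ is nonincreasing. The first fact bounds $f_Z$ to the left of $1$, and the second bounds it to the right. Monotonicity and convexity then bound $f_Z'$. We obtain
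$$f_Z\le2w,\quad|f_Z'|\le CLw\quad\text{on }[1/4,3],\qquad|F_Z(t+s)-F_Z(t)|\le C(|s|+b)e^{\Lambda|s|}w(t)\quad\text{for all }s,t.\tag{11}$$
For $0\le s\le1/\Lambda$, the same facts give $f_Z(1+s)\ge f_0/3$, hence $f_0\le3\Lambda$, and also $F_Z(1-s)\le F_Z(1)e^{-sf_0}$. Therefore
$$F_Z(1-s)+csf_0\le1-\alpha\le F_Z(1+s)-csf_0,\qquad0\le s\le1/\Lambda.\tag{12}$$

Let $b\le\rho\le1/(4\Lambda)$, and let $V$ have density $e^{-|s|/\rho}/(2\rho)$. A bar denotes smoothing in $t$, so $\bar\chi(t)=\mathbb E\chi(t+V)$. For every constant $k$,
$$|\bar\chi'(t)|\le\rho^{-1}\mathbb E|\chi(t+V)-k|.\tag{13}$$
Every distribution function $N$ satisfies
$$\|N-F_Z\|_w\le C\|\bar N-F_Z\|_w+C\rho.\tag{14}$$
Indeed, by monotonicity and (11),
$$N(t)-\bar N(t+\rho)\le\frac1{2e}\,\mathbb E\{N(t)-N(t-|V|)\}\le\Big(\frac7{6e}\|N-F_Z\|_w+C\rho\Big)w(t).$$
The same bound holds for $\bar N(t-\rho)-N(t)$. Since $7/(6e)<1/2$, (14) follows.

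**Step 2: A differential inequality.** Let $G\sim N(0,\Sigma)$ be independent of $S$. For $0\le q\le1$ and $v\ge0$, define
$$N(q,v,t)=\mathbb P\{\max_j(\sqrt qS_j+\sqrt vG_j)\le t\},\qquad F(q,v,t)=\mathbb EU(v,y),\qquad y=t\mathbf 1-\sqrt qS.$$
Write $N^v=N(1-v,v,\cdot)$, so that $N^1=F_Z$ and $N^0$ is the distribution function of $\max_jS_j$. Subscripts $q,v,t$ denote derivatives. Put $\mathcal D=F_q-F_v$. Let $\mathcal I=\mathbb E\operatorname{tr}(\Sigma I)$ and $\mathcal J=\mathbb E\operatorname{tr}(\Sigma J)$, with the forms evaluated at $y^*$.

Let $y^{(i)}=y+\sqrt q\xi_i$, which is independent of $\xi_i$, and let $J^{(i)}$ be $J$ at $(y^{(i)})^*$. Since $\mathbb E\xi_i=0$,
$$2F_q=\sum_i\mathbb E\int_0^1D^2U(v,y^{(i)}-r\sqrt q\xi_i)[\xi_i,\xi_i]\,dr.$$
Assume that $h/b$ exceeds a large numerical constant. By Lemmas 1(ii) and 2(iii) and condition (7), the $i$th term and $\mathbb E\operatorname{tr}(\Sigma_iD^2U(v,y))$ each differ from $\mathbb E\operatorname{tr}(\Sigma_iD^2U(v,y^{(i)}))$ by at most $Cb\,\mathbb E\operatorname{tr}(\Sigma_iJ^{(i)})$. Moreover, $e^{-\|\xi_i\|/b}J^{(i)}\preceq CJ$ and $\mathbb Ee^{-\|\xi_i\|/b}\ge1/3$. Hence, with a numerical $C_1$,
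$$|2F_q-\mathbb E\operatorname{tr}(\Sigma D^2U)|\le C_1b\mathcal J.$$
Now fix $a=4\varsigma C_1b$ with $\varsigma=\pm1$, and $h=Cb\ge12|a|$.

By Lemma 2(i), $2F_v=\mathbb E\operatorname{tr}(\Sigma D^2u)$ and
$$2F_{tv}=\mathbb E\sum_j\theta_j\operatorname{tr}(\Sigma D^2f_j)\le\tfrac43\mathcal I-\tfrac23(\mathcal J-\mathcal I).$$
Thus $\mathcal J\le3\mathcal I-3F_{tv}$. Also $\operatorname{tr}\Sigma(I-I_\delta)\le9p\delta\sigma^2/h^2$. As in [9], the signed term in Lemma 2(iii) absorbs $\mathcal I$, because $\frac45|a|\ge3C_1b$. With $b'=3C_1b/2$, we obtain
$$\varsigma\mathcal D\ge b'F_{tv}-O_*(\delta),\qquad|\mathcal D|\le Cb\mathcal J.\tag{15}$$
Lemma 1(iii) at $y^*$, together with $\|y^*-y\|\le C\Delta$, gives
$$|2qF_q+2vF_v+tF_t|\le C\Delta F_t+O_*(\delta).\tag{16}$$
Finally, (5) and Lemma 2(ii) give
$$N(q,v,t-C\Delta)-O_*(\delta)\le F(q,v,t)\le N(q,v,t+C\Delta)+O_*(\delta).\tag{17}$$
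The bounds in (17) also hold for $\mathbb Eu(v,y^*(v',y))$, for any $v'\ge0$.

**Step 3: Moving the threshold.** Put $v_0=4\Lambda\rho\le1$. We claim that for $0\le v\le v_0$ and $|t|\le2$,
$$\bar N^{v_0}(t-\Delta_1)-O_*(\delta)\le\bar N^v(t)\le\bar N^{v_0}(t+\Delta_1)+O_*(\delta),\qquad\Delta_1=C\Delta.\tag{18}$$

On the line $q+v=1$ we have $F_v=\mathcal R-q\mathcal D$, where $\mathcal R=qF_q+vF_v$. Use (13), (16) and $\mathbb P\{|V|>\kappa L\rho\}=\delta$. These give $|\bar{\mathcal R}_t|\le C\bar F_t/\rho+O_*(\delta)$ for $|t|\le3$.

Let $\Theta(q,t)=(\bar F+\varsigma b'q\bar F_t)(q,1-q,t)$. Since $|F_{tt}|\le4F_t/h$ and $b'\le h/32$, we have $\Theta_t\ge\bar F_t/2$, and $\Theta$ lies between the values of $\bar F$ at $t\pm2b'$. By (15),
$$\varsigma\Theta_q=\varsigma\bar{\mathcal D}+b'q\bar{\mathcal D}_t+b'\bar F_t\ge b'\bar{\mathcal R}_t-O_*(\delta)\ge-\frac{Cb}\rho\Theta_t-O_*(\delta).$$
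Up to $O_*(\delta)$, the function $\varsigma\Theta$ is therefore nondecreasing along lines with $dt/dq=\varsigma Cb/\rho$. Between $q=1-v_0$ and $q=1-v$, such a line moves by at most $Cbv_0/\rho\le C\Delta$. Using both signs and (17) proves (18).

**Step 4: The bound $|t_\alpha-1|\le C(\Delta+1/L)$.** Take $\rho=1/(4\Lambda)$, so that $v_0=1$. By (18), (11) and (14), $\|N^0-F_Z\|_w\le C\rho e^{2\Lambda\Delta_1}$. Consequently, for all $t$,
$$|F_Z(t)-(1-\alpha)|\le C\rho f_0e^{|t-1|/(2\rho)},\qquad|N^0(t)-(1-\alpha)|\le C\rho f_0e^{(\Delta_1+|t-1|)/(2\rho)}.$$
The first bound and (12) give $\bar F_Z(1+k\rho)\ge1-\alpha+c\rho f_0$ for a large constant $k$. By (18), $\bar N^0(t_1)\ge1-\alpha+c\rho f_0$ at $t_1=1+k\rho+\Delta_1$.

If $N^0(t_1+s)<1-\alpha$ for some $s>0$, the second bound gives
$$c\rho f_0\le\mathbb E\big[\{N^0(t_1+V)-(1-\alpha)\}1\{V>s\}\big]\le C\rho f_0e^{(2\Delta_1-s)/(2\rho)}.$$
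Thus $s\le2\Delta_1+C\rho$, and $t_\alpha\le1+C(\Delta+\rho)$. The lower bound is symmetric.

This proves the theorem unless $\Delta L$ is smaller than any prescribed constant. Steps 5 and 6 treat that case.

**Step 5: Regularity in the variance.** For $b\le v\le2$, put $\tilde v=v/(1+1/\Lambda)^2$ and $\tilde f=f(\tilde v,y^*(v,y))$. We claim that
$$f+\frac vL\operatorname{tr}(\Sigma J)+\frac{v^2}{L^2}|\partial_{\mathbf 1}\partial_v^2U|\le\mathcal B,\tag{19}$$
where $\mathcal B$ denotes a quantity of the form $C\tilde f+O_*(\delta)$.

Apply (6) to $m_j$ and $m_{jk}$ at the fixed point $y^*$. Using (8) and $pe^{-\ell}\le h\delta$, we get $f\le\mathcal B$, $\sum_j|\partial_vf_j|\le(L/v)\mathcal B$, and
$$\sum_j|\partial_v^2f_j|+\sum_j\frac{(\partial_vf_j)^2}{f_j+\delta}+\frac1h\sum_{j,k}\frac{(\partial_vm_{jk})^2}{m_{jk}+e^{-\ell}}\le\frac{L^2}{v^2}\mathcal B.\tag{20}$$
Since $\operatorname{tr}(\Sigma J)=2\operatorname{tr}(\Sigma I)-2\partial_vf$, Lemma 1(iii) bounds the second term of (19).

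For the third term, let $\zeta=\partial_vy^*=aMR\,\partial_v\nabla u$. By (9) and (20), $\sum_j(f_j+\delta)\zeta_j^2\le a^2(L/v)^2\mathcal B$. By (10),
$$\partial_{\mathbf 1}\partial_v^2U=\sum_j\theta_j\partial_v^2f_j+2\sum_{j,k}\theta_j\zeta_k\partial_vu_{jk}+\sum_{j,k,l}\theta_j\zeta_k\zeta_lu_{jkl}-\frac1{a^2}\sum_j(f_j+\delta)(\theta_j-1)\zeta_j^2.$$
The first and fourth sums are at most $(L/v)^2\mathcal B$ in absolute value. So is the third, by Lemma 1(i). For the second, substitute (8) and apply the Cauchy–Schwarz inequality with (20), using $\sum_j(m_{jk}+e^{-\ell})\le h(f_k+\delta)$. This proves (19).

**Step 6: The bound $|t_\alpha-1|\le C\Delta$.** Let $\Delta\le\rho\le1/(4\Lambda)$. The constants in this step do not depend on $\rho$. Put
$$\Gamma=\sup_{0\le v\le1}\|N^v-F_Z\|_w<\infty,\qquad\Omega(t)=(1+\Gamma/\rho)w(t).$$

Suppose $s=\sqrt{q+v}=1+O(1/L)$, and let $\chi(t)\in[0,1]$ obey the bounds in (17). Since $N(q,v,t)=N^{v/s^2}(t/s)$, the definition of $\Gamma$, (11) and (13) give
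$$\mathbb E|\chi(t+V)-F_Z(t/s)|\le C\rho\,\Omega(t),\qquad|\bar\chi'(t)|\le C\Omega(t).\tag{21}$$

Fix $v\in[v_0,1]$, $q=1-v$ and $t\in[1/2,3/2]$. Consider variances $v'=v+r$ with $|r|\le d\le v/L$. Define $\tilde v$ and $\tilde f$ from $v'$ as in Step 5. The function $\chi(t)=\mathbb Eu(\tilde v,y^*(v',y))$ has derivative at least $\frac23\mathbb E\tilde f$. Hence (21), (19) and (15) show that, at $(q,v',t)$,
$$\bar F_t\le C\Omega,\qquad|\bar{\mathcal D}|\le C\Delta\Omega/v,\qquad|\bar F_{tvv}|\le C(L/v)^2\Omega.$$

Smooth (16) in $t$. Replacing $\overline{tF_t}$ by $t\bar F_t$ costs at most $\kappa L\rho\bar F_t+O_*(\delta)$. Therefore
$$2(1+r)\bar F_v=-t\bar F_t+O(\rho L\Omega/v)\quad\text{at }(q,v',t).$$
As $\rho L\le v$, this also gives $|\bar F_v|\le C\Omega$. Expand $\bar F_t$ about $v$, suppressing $q$ and $t$:
$$2\bar F_v(v+r)=-t\bar F_t(v)-tr\bar F_{tv}(v)+O\big(d+\rho L/v+d^2L^2/v^2\big)\Omega.$$
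Integration over $r$ yields
$$\bar F(v+d)-2\bar F(v)+\bar F(v-d)=-\tfrac12td^2\bar F_{tv}(v)+O\big(d^2+\rho+d^3L^2/v^2\big)\Omega.$$
By (21), the left side is within $C\rho\Omega$ of the second difference of $r\mapsto F_Z(t/\sqrt{1+r})$. By (11), that difference is $O(d^2Lw(t))$. Choosing $d=(v/L)(v_0/v)^{1/3}$, we find
$$|\bar F_{tv}|\le C\Big(L+\frac\rho{d^2}+\frac{dL^2}{v^2}\Big)\Omega\le CL\big(1+v_0^{1/3}v^{-4/3}\big)\Omega.$$

The last factor in parentheses has bounded integral over $[v_0,1]$. Integrating (15) along $q+v=1$ therefore gives
$$\varsigma\{\bar F(1-v,v,t)-\bar F(0,1,t)\}\ge-C\Delta\Omega(t),\qquad v_0\le v\le1.$$
By (17) and (21), $|\bar F-\bar N|\le C\Delta\Omega$ on this line. Using both signs, we get $|\bar N^v-\bar F_Z|\le C\Delta\Omega$ for $v\ge v_0$. By (18) and (21), the same holds for $v\le v_0$. Now (11) and (14) give
$$\Gamma\le C_2\rho+C_2\Delta\Gamma/\rho$$
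for a constant $C_2\ge1$. Take $\rho=2C_2\Delta$, which is allowed because $\Delta L$ is small. Then $\Gamma\le C\Delta$, and (12) gives $|t_\alpha-1|\le C\Delta$. ∎

### B.5. Proof of Theorem 6

Put $L=\log(np)$, $\delta=c(np)^{-3}$ and $h=Kb$, with $K$ a large numerical constant. All matrices $A$ below are positive semidefinite with diagonal entries at most $nb^2$. Define $u$ with covariance $A$ and $v=1$, and let $\tau(A)$ solve $u(1,\tau\mathbf 1)=1-\alpha$. Since $u(1,0)\le1/2$, we have $\tau>0$. By (5) and (3), $|\tau(A)-z_\alpha(A)|\le CbL$. It suffices to prove the theorem for $\tau$.

At the point $\tau(A)\mathbf 1$, define the quadratic forms
$$P_A=-D^2u/(2f),\qquad\mathsf J_A=J/f.$$
The derivative of $\tau$ in a matrix direction $E$ is $\operatorname{tr}(EP_A)$.

**Step 1: $\operatorname{tr}(A\mathsf J_A)\le CL$.** The function $u$ is log-concave in $y$, and it exceeds $1-\alpha/2$ at $(\tau+Cb\sqrt nL)\mathbf 1$. Hence $hf\ge c/(\sqrt nL)\ge cp\delta$. Lemma 1(iii) now gives
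$$\operatorname{tr}(AI)+|\partial_{\mathbf 1}\mathcal E|\le CLf,\qquad|\mathcal E|\le CL.$$
By (6), $|\partial_vu|\le CL$, so $\tau f=\mathcal E-2\partial_vu\le CL$. Log-concavity also gives $\partial_{\mathbf 1}f\le f^2/u\le2f^2$. Therefore
$$\operatorname{tr}(AJ)=2\operatorname{tr}(AI)+f+\tau\partial_{\mathbf 1}f-\partial_{\mathbf 1}\mathcal E\le CLf.$$

**Step 2: Rank-one changes.** Let $\|x\|,\|x'\|\le b$ and $A'=A+rxx^\top$ with $0\le r\le1$. The Cauchy–Schwarz inequality and Lemma 1(i) give
$$|P_A(x)|\le b\,\mathsf J_A(x)^{1/2}\le Cb.\tag{22}$$
In particular $|\tau(A')-\tau(A)|\le Cb$.

At a fixed $y$, we have $f_j^{A'}(y)=\mathbb Ef_j^A(y-\sqrt r\,g_0x)$ with $g_0$ standard normal. Let $\nu_j$ be the law of $g_0$ tilted by this integrand. Then
$$\ell_j^{A'}=\mathbb E_{\nu_j}\ell_j^A,\qquad K_j^{A'}=\mathbb E_{\nu_j}K_j^A-\operatorname{Var}_{\nu_j}\ell_j^A,$$
with the right sides evaluated at $y-\sqrt r\,g_0x$. By Lemma 1(ii), $\mathbb E_{\nu_j}K_j^A$ is comparable to the value of $K_j^A$ at $y$. The mean square change of $\ell_j^A$ is at most $CK^{-2}$ times that value. For large $K$, each of $f_j$, $K_j$ and $\ell_j^2+K_j$ thus changes by a bounded factor. Applying Lemma 1(ii) again to move the threshold gives $\mathsf J_{A'}\asymp\mathsf J_A$ as quadratic forms.

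Along this path, $|d\tau/dr|\le Cb\,\mathsf J_A(x)^{1/2}$ by (22). Also
$$\frac{df}{dr}=\tfrac12D^2f[x,x]+\partial_{\mathbf 1}f\,\frac{d\tau}{dr},\qquad\text{so}\qquad\Big|\frac{d\log f}{dr}\Big|\le C\mathsf J_A(x)^{1/2}.$$
By Lemma 1(ii) and averaging over $g_0$, $D^2u[x',x']$ changes by at most $CbJ(x')$. For $\lambda=\pm1/b$, these estimates and (22) give
$$\big|e^{\lambda\tau(A')}P_{A'}(x')-e^{\lambda\tau(A)}P_A(x')\big|\le Cb\,e^{\lambda\tau(A)}\{\mathsf J_A(x)+\mathsf J_A(x')\}.\tag{23}$$

**Step 3: Interpolation.** For $0\le r\le1$, let $A=(1-r)\Sigma+r\widehat\Sigma$ and $\phi(r)=\mathbb Ee^{\lambda\tau(A)}$. With independent copies $\xi_i'$,
$$\phi'(r)=\lambda\sum_i\mathbb Ee^{\lambda\tau(A)}\{P_A(\xi_i)-P_A(\xi_i')\}.$$
The $i$th term vanishes if $A$ is replaced by $A_i=A-r\xi_i\xi_i^\top$, which is independent of $(\xi_i,\xi_i')$. Put $\Sigma_i=\mathbb E\xi_i\xi_i^\top$. By (23), independence, and the comparability in Step 2,
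$$|\phi'(r)|\le C\sum_i\mathbb Ee^{\lambda\tau(A_i)}\operatorname{tr}\big[\{(1-r)\Sigma_i+r\xi_i\xi_i^\top\}\mathsf J_{A_i}\big]\le C\,\mathbb Ee^{\lambda\tau(A)}\operatorname{tr}(A\mathsf J_A).$$
Step 1 bounds this by $CL\phi(r)$. Hence $\phi(1)\le e^{CL}\phi(0)$ for both signs of $\lambda$. ∎

## Appendix C. Proof in Section 4

**Construction.** Let $k=\lfloor\frac12\log_2p\rfloor$. Let $Y_i$ be i.i.d., equal to each basis vector of $\mathbb R^k$ with probability $1/(20n)$ and to zero otherwise. Let $\varrho_{il}$, $l\le m$, be fair signs, independent of each other and of the $Y_i$. Define
$$X_{i,(l,s)}=\varrho_{il}+B\,s^\top(Y_i-\mathbb EY_i),\qquad l\le m,\quad s\in\{-1,1\}^k.$$
There are $m2^k\le p$ coordinates; repeat some to obtain exactly $p$. The bounds on $\|X_i\|$ and on the variances follow from $B^2k\le n$.

Let primes refer to the data $(\varrho_{il})$ alone, and put $D=Bk/(20\sqrt n)$. Then $z'_\alpha\asymp\sqrt{\log(2m)}$. Since $\log p\ge C\log(nm)$, all errors in Theorem 4 for the primed data are at most $D/100$, including those from changing the level by $O(1/n)$.

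**The bootstrap misses part of the maximum.** Let $N_e$ count the $Y_i$ equal to the basis vector $e$. Put $\mathcal S=\{i:Y_i\ne0\}$ and $N=|\mathcal S|$. Since $\sum_i\omega_i=0$,
$$T_n=T_n'+\frac B{\sqrt n}\sum_e\Big|N_e-\frac1{20}\Big|,\qquad T_n^*\le T_n'^*+\frac B{\sqrt n}\sum_{i\in\mathcal S}|\omega_i|.$$
The sum over $e$ lies between $0.9N+k/20$ and $N+k/20$.

The sum of weights is at most $1.5N$ with conditional probability at least $1-Ce^{-cN}$. For multipliers this follows from Bernstein's inequality, because $\mathbb E|W_i|\le1$ and $N\le n$. For the empirical bootstrap, any signs $s_i$ and any $\lambda>0$ satisfy
$$\mathbb E^*\exp\Big(\lambda\sum_{i\in\mathcal S}s_i\omega_i\Big)\le\exp\{N(e^\lambda-1-\lambda)\}.$$
Taking $e^\lambda=2.5$ and a union bound over the signs gives failure probability at most $2^Ne^{-0.79N}$.

With probability at least $1-1/n$, $20N/k\in[0.98,1.02]$. On that event,
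$$1.8D\le T_n-T_n'\le2.1D,\qquad\mathbb P^*\{T_n^*>T_n'^*+1.6D\}\le1/n.$$
Theorem 4 gives $z'_\alpha+1.75D\le t_\alpha\le z'_\alpha+2.2D$. It also gives $t^*_\alpha\le z'_\alpha+1.65D$ on the same event, outside a further event of probability $1/n$. If $\epsilon t_\alpha\le D/20$, it follows that
$$\mathbb P\{T_n\le(1+\epsilon)t^*_\alpha\}\le\mathbb P\{T_n'\le z'_\alpha-D/10\}+2/n.\tag{24}$$

**Conclusion.** Between its median and $z'_\alpha$, the maximum of $m$ independent standard normals has density at least $c\sqrt{\log(2m)}$. Take $\eta=c'\min\{1,D\sqrt{\log(2m)}\}$ with $c'$ small. Then $z'_{\alpha+\eta}\ge z'_\alpha-D/20$, and Theorem 4 gives $t'_{\alpha+\eta}>z'_\alpha-D/10$. So (24) is at most $1-\alpha-\eta+2/n\le1-\alpha-\eta/2$. This proves the first claim of Theorem 7.

If $D/\sqrt{\log(2m)}\to\infty$, then eventually $0.01\,t_\alpha\le D/20$. The right side of (24) tends to zero by Chebyshev's inequality applied to one coordinate. ∎

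## References

1. V. Chernozhukov and D. Chetverikov (2026). High-dimensional moderate deviations and Gaussian bootstrap over rectangles. arXiv:2612.11551.
2. V. Chernozhukov, D. Chetverikov and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41.
3. V. Chernozhukov, D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45.
4. V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike (2022). Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* 50.
5. V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
6. B. Helffer and J. Sjöstrand (1994). On the correlation for Kac-like models in the convex case. *J. Stat. Phys.* 74.
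7. H. Deng (2020). Slightly conservative bootstrap for maxima of sums. arXiv:2007.15877.
8. H. Deng and C.-H. Zhang (2020). Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors. *Ann. Statist.* 48.
9. H. He and G. Cheng (2026). The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.
10. M. E. Lopes and R. Masini (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
11. F. Nazarov (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1807.
12. Intrinsic geometry for Gaussian anti-concentration, bootstrap and approximations (2026). arXiv:2612.24214.
13. Optimal widths of simultaneous confidence intervals for high-dimensional means (2026). arXiv:2612.47154.
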